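# Homotopy type of locally $(n-1)$-connected continua

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $n\ge2$. We prove Whitehead's theorem for locally $(n-1)$-connected continua that have dimension at most $n$ or lie in $\mathbb R^{n+1}$. The proof shows that the abstract $(2n-1)$-type of such a continuum determines its set of wild points up to homeomorphism. For the $(n-1)$-connected continua of this kind in $\mathbb R^{n+1}$, a nonempty wild set is a complete invariant of weak homotopy type.

## 1. Introduction

Whitehead's theorem says that a weak homotopy equivalence between CW complexes is a homotopy equivalence. It also holds for some spaces that are far from locally contractible. Eda proved that the fundamental group determines the homotopy type of a one-dimensional Peano continuum [9], and Kent added the planar Peano continua [15]. Behind both theorems is a rigidity phenomenon: the abstract fundamental group determines, as a topological space, the set of points that have arbitrarily small essential loops [7, 8].

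In infinite dimensions Whitehead's theorem fails for Peano continua [14]. Brazas and Mitra ask what happens in finite dimensions [6, Problem 1.1]. The one-dimensional arguments rely on noncommutativity and have no direct counterpart for $\pi_n$. For example, one shrinking wedge of $n$-spheres, and two of them joined by an arc, both have $\pi_n\cong\mathbb Z^{\mathbb N}$ [10].

We show that the rigidity persists in every dimension, and that it is found in degree $2n-1$. Let $\mathcal P_n$ be the class of metric continua that are locally $(n-1)$-connected ($LC^{n-1}$) and either have dimension at most $n$ or embed in $\mathbb R^{n+1}$. Thus $\mathcal P_1$ is the class treated in [15], and $\mathcal P_n$ contains the $n$-dimensional Menger and Sierpiński compacta. From now on $n\geq 2$.

**Theorem 1.1.** *Let $X,Y\in\mathcal P_n$. A map $X\to Y$ that induces isomorphisms on $\pi_k$ for all $k\le 2n-1$ is a homotopy equivalence.*

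The bound $2n-1$ is sharp (Example 5.3). The case $n=2$ gives Whitehead's theorem for all locally simply connected continua in $\mathbb R^3$ and all those of dimension two.

The *wild set* $w(X)$ is the closed set of points every neighborhood of which contains the image of a map $S^n\to X$ that is essential in $X$. Two spaces are *weakly homotopy equivalent* if their CW approximations are homotopy equivalent. They have the same *$m$-type* if the $m$-th Postnikov sections of these approximations are homotopy equivalent. In the next two theorems no map between $X$ and $Y$ is given.

**Theorem 1.2.** *If $X,Y\in\mathcal P_n$ have the same $(2n-1)$-type, then $w(X)$ and $w(Y)$ are homeomorphic. In particular, if all their points are wild, then $X$ and $Y$ are weakly homotopy equivalent if and only if they are homeomorphic.*

**Theorem 1.3.** *Let $X,Y\in\mathcal P_n$ be $(n-1)$-connected.*

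1. *If $X$ and $Y$ have the same $(2n-1)$-type, they are weakly homotopy equivalent.*
2. *If $X$ and $Y$ lie in $\mathbb R^{n+1}$ and have wild points, then they are weakly homotopy equivalent if and only if $w(X)$ and $w(Y)$ are homeomorphic.*

It follows that, in contrast with the case $n=1$, the map in Theorem 1.1 cannot be dispensed with.

**Corollary 1.4.** *There are two $LC^{n-1}$ continua in $\mathbb R^{n+1}$ that are weakly homotopy equivalent but not homotopy equivalent.*

The closest earlier result is that of Brazas and Mitra [6]: a homotopy equivalence preserves the homotopy type of the wild set, and for certain $n$-dimensional spaces its homeomorphism type. Menger manifold theory has its own Whitehead theorem [2], but for a coarser relation under which the Menger compactum is equivalent to a point.

Our main tool is the infinite sum of Whitehead products, introduced by Barratt and Milnor [1] and studied by Brazas [4, 5]. If two sequences of $n$-spheres shrink to the same point, their Whitehead products can be summed, and the sum can be made to have a linking form of infinite rank. On the other hand, the linking form of any $(2n-1)$-sphere has finite rank between cohomology classes with disjoint supports. So the $(2n-1)$-type can tell whether two sequences have the same limit. This resembles the use of pseudolocality in analytic $K$-homology.

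Sections 2 and 3 provide the control of small spheres that we need. Theorems 1.2, 1.1 and 1.3 are then proved in Sections 4, 5 and 6.

## 2. Definitions and the cubical model

**Definition 2.1.** A *$k$-sphere in $X$* is a map $S^k\to X$. A sequence of sets, or of maps, is *null* if the diameters of the sets, or of the images, tend to $0$. It *converges to $x$* if every neighborhood of $x$ contains almost all of them. Homology and cohomology are singular, with integer coefficients unless others are shown.

We use the Kuratowski–Dugundji theorem [13, Ch. V]. Suppose $A$ is closed in a metric space $Z$ and $\dim(Z\setminus A)\le n$. Then every map from $A$ to an $LC^{n-1}$ metric space extends over a neighborhood of $A$. It extends over $Z$ if the target is also $(n-1)$-connected.

**Definition 2.2.** A *flat* in $\mathbb R^N$ is a set obtained by giving rational values to $n+1$ of the coordinates. A *model* is a space $M=\mathbb R^N\setminus\Delta$ of one of two kinds:

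- $N=2n+1$ and $\Delta$ is the union of all flats, so that $M$ is the $n$-dimensional Nöbeling space;
- $N=n+1$ and $\Delta$ is any set of rational points.

We enumerate the flats in $\Delta$ and write $M_R=M\cap R$.

A *box* is a product of $N$ nondegenerate compact intervals with irrational endpoints. The nearest point retraction $c_B$ onto a box $B$ maps $M$ into $M_B$. A *grid* is a subdivision of a box into closed cells by finitely many hyperplanes $x_i=c$ with $c$ irrational. For a subcomplex $R$ of a grid, $T(R)$ is the union of the cells of $R$ that lie in $M$. It contains the $n$-skeleton of $R$.

**Lemma 2.3.** *Every $X\in\mathcal P_n$ lies in a model $M$ with a retraction $r:M_O\to X$, where $O$ is a neighborhood of $X$ in $\mathbb R^N$. If $X$ is $(n-1)$-connected, we may take $O=\mathbb R^N$.*

*Proof.* If $\dim X\le n$, embed $X$ in the Nöbeling space [11, §1.11] and extend the identity of $X$.

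If $X\subset\mathbb R^{n+1}$, triangulate its complement so that each simplex has diameter at most its distance from $X$. Let $S$ be the $n$-skeleton, and let $\Delta$ contain one rational interior point of each $(n+1)$-simplex. Radial projection retracts $M$ onto $X\cup S$. Now extend the identity of $X$ over a neighborhood in $X\cup S$, or over all of $X\cup S$. ∎

**Lemma 2.4.** *Let $R$ be a subcomplex of a grid on a box $B$.*

1. *$M_R$ is $LC^{n-1}$, and $M_R\to R$ induces isomorphisms on $\pi_j$ for $j<n$.*
2. *If $R'$ is a subcomplex with $T(R)\subset R'\subset R$, there is a retraction $M_R\to M_{R'}$ that maps $M_e$ into itself for every cell $e$.*
3. *$T(B)$ is homotopy equivalent to a finite wedge of $n$-spheres.*
4. *Let $Z\subset M_B$ be compact and let $p$ map $M_B$ to a finite polyhedron. If the grid is fine enough, any retraction $\tau:M_B\to T(B)$ as in (2) satisfies $p\tau|_Z\simeq p|_Z$ relative to $Z\cap T(B)$.*

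*Proof.* (1) Let $(K,L)$ be a finite polyhedral pair with $\dim K\le n$. It suffices to approximate each map $(K,L)\to(R,M_R)$, relative to $L$, by maps into $M_R$. By Baire's theorem it is enough to avoid one flat $F=\{x_i=q_i,\ i\in I\}$.

The $I$-coordinates of a piecewise linear approximation miss a point $q'$ close to $q$. Move $q'$ to $q$ by small homeomorphisms of the coordinate lines that fix the grid values. This gives an approximation missing $F$. Join it to the given map by a small homotopy. Cut the homotopy off with a function that is $0$ on $L$ and $1$ near the preimage of $F$.

(2) Remove the cells $e$ outside $R'$ in order of decreasing dimension. Each has dimension greater than $n$, and we need a retraction $M_e\to M_{\partial e}$. If $N=n+1$, project radially from a point of $\Delta\cap e$. Otherwise $\dim M_e\le n$, and $M_{\partial e}$ is $(n-1)$-connected and $LC^{n-1}$ by (1), so the extension theorem applies.

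(3) $T(B)$ is either the $n$-skeleton of $B$, or a box in $\mathbb R^{n+1}$ with finitely many open cubes removed.

(4) The maps $p\tau$ and $p$ are uniformly close on $Z$. ∎

For each $X\in\mathcal P_n$ we fix $M$, $O$ and $r$. For a box $B\subset O$ put $r_B=rc_B:X\to X$. This map fixes $X\cap B$ and has image in $r(M_B)$. Since $X$ is compact, $r$ moves points near $X$ uniformly little. So $r(M_B)$ is small whenever $B$ is small and meets $X$. Composing homotopies with suitable maps $r_B$ gives the following.

**Lemma 2.5.** *If spheres $\theta_i,\theta_i'$ in $X$ converge to $x$ and $\theta_i\simeq\theta_i'$, then the homotopies can be chosen to converge to $x$. A null sequence of inessential spheres bounds a null sequence of discs.* ∎

## 3. Subdividing families of loops

In this section we cut a family of loops in $M_B$ into smaller and smaller pieces, while keeping the error terms visible in finite polyhedra. Infinite factorizations of $n$-spheres were used in [3, 10]. The letter $K$ denotes a finite pointed complex. Loop spaces and homotopy fibres are replaced by the realizations of their singular complexes when necessary.

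**Definition 3.1.** Let $u\in[K,\Omega Y]$. A class $v\in[K,Z]$ is *derived from $u$* if
$$v=s\circ\Omega p\circ u$$
for pointed maps $p:Y\to P$ and $s:\Omega P\to Z$, where $P$ is a finite polyhedron. The space $Y$ has *property $S_d$* if every $u$ with $\dim K\le d$ is derived from itself.

A *descendant* of $u$ is a class obtained from $u$ by repeating two operations: changing the base point along a path, and forming a group word in the images of a class under several pointed maps to another space.

Taking products of polyhedra shows that a finite tuple of classes derived from $u$ is derived from $u$. Hence so is a group word in such classes, and so is any class derived from a descendant of $u$. Finite polyhedra have property $S_d$, and retracts inherit it.

**Lemma 3.2.** *Let $Y$ be the union of closed sets $Y_1,Y_2$ with intersection $Y_0$, all three simply connected and containing the base point. Suppose that $Y$ is weakly their homotopy pushout, that $Y$ retracts onto $Y_0$, and that $Y_1,Y_2$ have property $S_{d-1}$.*

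*Then every $u\in[K,\Omega Y]$ with $\dim K\le d$ is a product $c\,u_1u_2$, where $u_i\in[K,\Omega Y_i]$ is a descendant of $u$ and $c$ is derived from $u$. The adjoint of $c$ factors through a map $\Sigma L\to Y$ with $L$ a finite complex of dimension at most $d-1$.*

*Proof.* Let $\rho_0$ be the retraction. For $i=1,2$ let $\rho_i:Y\to Y_i$ be the identity on $Y_i$ and $\rho_0$ on the other piece. Then $\rho_1\rho_2=\rho_2\rho_1=\rho_0$. Put
$$c=D(u)=u\,\rho_2(u)^{-1}\rho_0(u)\,\rho_1(u)^{-1},\qquad u_1=\rho_1(u)\rho_0(u)^{-1},\qquad u_2=\rho_2(u).$$
We have $u=cu_1u_2$, and $c$ is killed by $\rho_1$ and $\rho_2$.

Let $F_i$ be the homotopy fibre of $\rho_0|_{Y_i}$. The homotopy fibre of $\rho_0$ is weakly $F_1\vee F_2$ [17]. By Ganea's theorem [12], the fibre of $F_1\vee F_2\to F_1\times F_2$ is
$$\Phi=\Sigma(\Omega F_1\wedge\Omega F_2),$$
mapped in by the Whitehead product of the evaluation maps. Both fibrations split after looping. So $[K,\Omega\Phi]$ is identified with $\ker\rho_1\cap\ker\rho_2\subset[K,\Omega Y]$. This identification holds for all pointed CW complexes $K$ and requires only path connectedness of the $Y_i$. It is natural for maps that preserve the pieces and commute with $\rho_0$.

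Let $v\in[K,\Omega\Phi]$ correspond to $c$. The spaces $\Omega F_i$ are connected. By cellular approximation, $v$ factors through $\Omega\Sigma(L_1\wedge L_2)$ for maps $\ell_i:L_i\to\Omega F_i$ of finite complexes of dimension at most $d-1$. This proves the last assertion, with $L=L_1\vee L_2$.

Apply $S_{d-1}$ to $L_i\to\Omega F_i\to\Omega Y_i$. We obtain $p_i:Y_i\to P_i$ and $s_i:\Omega P_i\to\Omega Y_i$, with $P_i$ connected. Let $p=(p_1\rho_1,p_2\rho_2):Y\to P=P_1\times P_2$. Let $Y'$ consist of two copies $Y_1',Y_2'$ of $P\times P$ glued along the diagonal, with the retraction $(x,y)\mapsto(y,y)$. Define
$$q:Y\to Y',\qquad q(y)=(p(y),p\rho_0(y))\in Y_i'\quad\text{for }y\in Y_i.$$
This map preserves the pieces and commutes with the retractions, and $p_i$ factors through $q|_{Y_i}$. Consider
$$t_i:\Omega F_i'\to\Omega Y_i'\to\Omega P_i\xrightarrow{s_i}\Omega Y_i\to\Omega F_i,$$
where the last map is a left homotopy inverse of $\Omega F_i\to\Omega Y_i$. Then $t_iq_*\ell_i\simeq\ell_i$, so $v=\Omega\Sigma(t_1\wedge t_2)\circ q_*v$.

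By naturality, $q_*v=s'\circ\Omega q\circ u$, where $s':\Omega Y'\to\Omega\Phi'$ corresponds to $D(\mathrm{id}_{\Omega Y'})$. Since $Y'$ is a finite polyhedron, $v$ and $c$ are derived from $u$. ∎

We base each $M_B$ at a corner of $B$.

**Lemma 3.3.** *Suppose that $M_G$ has property $S_{d-1}$ for every box $G$. Let $u\in[K,\Omega M_B]$ with $\dim K\le d$, let $\varepsilon>0$, and let $F\subset\Delta$ be a finite union of flats. Then $u$ is a finite product of factors of two kinds:*

1. *error terms, which are derived from $u$, and whose adjoints factor through a finite wedge of $n$-spheres or through $\Sigma L$ with $L$ finite and $\dim L\le d-1$;*
2. *descendants $u_G\in[K,\Omega M_G]$ of $u$, conjugated by paths, where $G\subset B$ is a box of diameter less than $\varepsilon$ that misses $F$.*

*Proof.* Fix a representative of $u$ and a grid on $B$. Let $T=T(B)$, and let $S$ be the union of the cells met by the loops of $u$. Call a box of the grid *small* if it is at most two cells wide in each direction. For a fine grid, all small boxes meeting $S$ have diameter less than $\varepsilon$ and miss $F$.

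For a box $G$ of the grid let $Y_G=M_{T\cup(S\cap G)}$. By Lemma 2.4 this is a simply connected retract of $M_B$, so it has property $S_{d-1}$. The loops of $u$ lie in $Y_B$.

If $G$ is not small, it is the union of two smaller boxes $G',G''$ overlapping in one layer of cells. The interiors of $Y_{G'}$ and $Y_{G''}$ cover $Y_G$, and $Y_G$ retracts onto their intersection $Y_{G'\cap G''}$. So Lemma 3.2 applies. Repeating this, we write $u$ as a product of error terms and of descendants in spaces $Y_G$ with $G$ small.

If $G$ misses $S$, then $Y_G=T$, and a descendant in $T$ is an error term. Otherwise include $Y_G$ in $T\cup M_G$ and move the base point into $T(G)=T\cap M_G$. This union is a homotopy pushout because $(T,T(G))$ is a CW pair. It retracts onto $T(G)$, by $c_G$ on $T$ and by Lemma 2.4(2) on $M_G$. One more application of Lemma 3.2 finishes the proof. ∎

A *tree of boxes* is a family $(B_\nu)$ indexed by a finitely branching rooted tree, with two properties. Children are contained in their parent. Boxes of depth $j\ge1$ have diameter less than $1/j$ and miss the first $j$ flats. Along any infinite branch the boxes therefore shrink to a point of $M$.

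**Proposition 3.4.** *Every $M_B$ has property $S_d$ for all $d$. The map $p$ may be taken to be $\tau:M_B\to T(B)$ for any sufficiently fine grid.*

*Proof.* The second statement follows from the first and Lemma 2.4(4). Property $S_0$ holds since $M_B$ is simply connected. Assume $S_{d-1}$ for all boxes, and let $u\in[K,\Omega M_B]$ with $\dim K\le d$.

Iterating Lemma 3.3 gives a tree of boxes and descendants $u_\nu\in[K,\Omega M_{B_\nu}]$, with $u$ at the root. Each $u_\nu$ is a product of error terms and of path conjugates of the classes at its children.

Let $c$ be an error term at $\nu$. By Lemma 2.4(3) and (4), $c=s\circ\Omega p\circ u_\nu$ with $p$ a map to a finite wedge $V$ of $n$-spheres. By the Hilton–Milnor theorem [21, Ch. XI], $\Omega V$ is a weak product of spaces $\Omega S^m$ with $m\ge n$, finitely many for each $m$. So $c$ factors through a finite tuple of classes in the groups $[K,\Omega S^m]$ with $n\le m\le d+1$, each derived from $u$.

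These finitely many groups are polycyclic, as one sees by filtering $K$ by skeleta. In each of them the classes derived from $u$ form a subgroup, which is therefore finitely generated. Collect generators of these subgroups into one map $a:K\to Q$, where $Q$ is a finite product of spaces $\Omega S^m$. Then $a$ is derived from $u$. Moreover, *every* error term $c$, at any node $\nu$, has the form $b_c\circ a$ with $b_c:Q\to\Omega M_{B_\nu}$.

Substitute the factorizations into one another down to depth $j$. This gives a map $u^j:K\to\Omega M_B$ that is a concatenation of fixed paths, of the maps $b_ca$ at depths less than $j$, and of the maps $u_\nu$ at depth $j$. Say $u_\nu$ occupies the interval $I_\nu\subset[0,1]$. A homotopy from $u^j$ to $u^{j+1}$ changes the loops only on these intervals, and stays in $M_{B_\nu}$ on $I_\nu$.

These homotopies, performed in succession, converge uniformly in $B$. Each limiting value is attained at a finite stage or is the intersection of the boxes along a branch. So it lies in $M$. The same infinite concatenation, with $b_c$ in place of $b_ca$, defines a map $b:Q\to\Omega M_B$, and we have shown that $u\simeq b\circ a$.

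Since $\Omega M_B$ is a connected $H$-space, $b$ and this homotopy can be made pointed. Thus $u$ is derived from itself. ∎

**Corollary 3.5.**

1. *A nonzero element of $\pi_k(M_B)$ has nonzero image under $\tau:M_B\to T(B)$ for all sufficiently fine grids.*
2. *Two maps $M_B\to M_{B'}$ that agree on $\pi_n$ agree on every $\pi_k$.*
3. *For $k>n$ and $\alpha\in\pi_k(M_B)$ there are a tree of boxes with root $B$ and classes $\alpha_\nu,\gamma_\nu\in\pi_k(M_{B_\nu})$, with $\alpha$ at the root, such that*
$$\alpha_\nu=\gamma_\nu+\sum_{\mu\text{ a child of }\nu}\alpha_\mu .$$
*Each $\gamma_\nu$ factors through a finite wedge of spheres of dimensions between $n$ and $k-1$.*

*Proof.* Part (1) is the case $K=S^{k-1}$ of the proposition.

For (2), the two maps are homotopic on each $T(B)$. By Lemma 2.4(4) they agree on $\pi_k$ after composition with any map to a complex $T(B')$. Now apply (1).

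For (3), iterate Lemma 3.3 with $K=S^{k-1}$. By the proposition, a map $\Sigma L\to M_B$ with $L$ finite and $\dim L\le k-2$ factors through $\Sigma\Omega T(B)$. By the James splitting this is a wedge of spheres of dimension at least $n$. The map compresses into finitely many of those of dimension at most $k-1$. ∎

## 4. Whitehead products determine the wild set

Let $X\in\mathcal P_n$. Every $n$-sphere in $X$ defines a homomorphism $H^n(X)\to\mathbb Z$. These *spherical functionals* form a group $\Pi(X)$, a quotient of $\pi_n(X)$.

**Lemma 4.1.** *Let $B\subset O$ be a box. An $n$-sphere $\sigma$ in $X\cap B$ that is essential in $X$ defines a nonzero functional.*

*Proof.* Since $r\sigma=\sigma$, the sphere is essential in $M_B$. So $\tau\sigma$ is essential in some $T(B)$, where it is detected by a cohomology class. Pull this class back by $\tau c_B$. ∎

Suppose $k\geq 2$ and the $k$-spheres $\alpha_i$ are based at $x$ and converge to $x$. For $(m_i)\in\mathbb Z^{\mathbb N}$, infinite concatenation defines $\sum m_i\alpha_i\in\pi_k(X,x)$. This is additive in $(m_i)$: use one coordinate of the cube for concatenation and another for addition. Specker's theorem [19] says that every homomorphism $\mathbb Z^{\mathbb N}\to\mathbb Z$ is a finite linear combination of coordinates. Hence any homomorphism $\chi$ from the group of these sums to $\mathbb Z$ satisfies
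$$\chi(\alpha_i)=0\ \text{ for almost all }i,\qquad \chi\Big(\sum m_i\alpha_i\Big)=\sum m_i\chi(\alpha_i).\tag{4.1}$$
Since $X$ is locally path connected, any spheres converging to $x$ can be based at $x$ using short paths.

**Definition 4.2.** For $C\subset X$ let $A(C)$ be the kernel of $H^n(X)\to H^n(C)$. Let $z=(z_i)$ be a sequence in $\Pi(X)$.

- $z$ is *weakly null* if every class in $H^n(X)$ is killed by almost all $z_i$.
- A closed set $C$ *carries* $z$ if almost all $z_i$ vanish on $A(C)$. The intersection of all closed sets that carry $z$ is $L(z)$.
- $z$ *tends to $x$* if it is represented by spheres converging to $x$.

By Lemma 4.1, a point is wild exactly when some sequence of nonzero functionals tends to it.

**Lemma 4.3.** *A weakly null sequence $z$ with $L(z)=\emptyset$ is eventually zero. A sequence $z$ tends to $x$ if and only if it is weakly null and $L(z)\subset\{x\}$.*

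*Proof.* Let $z$ be weakly null and carried by $C$ and $D$. We claim that every closed neighborhood $E$ of $C\cap D$ carries $z$.

Take a fine grid on a box containing $X$. Let $R$, $S_C$, $S_D$ be the unions of the top cells meeting $X$, $C$, $D$. Put $S=S_C\cap S_D$ and $T=T(R)$. We may assume that $R\subset O$ and $r(M_S)\subset E$. Let $\kappa:M_R\to M_{T\cup S_C}$ be the retraction of Lemma 2.4(2), and let $\rho=r\kappa|_X$. Since $\rho$ fixes $C$, we have $a-\rho^*a\in A(C)$ for all $a\in H^n(X)$.

Also $\kappa(D)\subset T\cup M_S$. If $a\in A(E)$, the restriction of $r^*a$ to $T\cup M_S$ comes from the finitely generated group
$$H^n(T\cup M_S,M_S)\cong H^n(T,T\cap S).$$
So $\rho^*A(E)$ has finitely generated image in $H^n(D)$. It follows that $A(E)$ lies in the sum of $A(C)$, $A(D)$ and a finitely generated group. Almost all $z_i$ vanish on this sum, which proves the claim.

By induction and compactness, every closed neighborhood of $L(z)$ carries $z$. If $L(z)$ is empty, the empty set carries $z$, so $z$ is eventually zero.

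Suppose $L(z)\subset\{x\}$, and let $B\subset O$ be a box with $x$ in its interior. Then $X\cap B$ carries $z$, and $a-r_B^*a\in A(X\cap B)$ for all $a$. Hence $z_i=r_{B*}z_i$ for large $i$. Letting $B$ shrink shows that $z$ tends to $x$.

Conversely, a sequence tending to $x$ is weakly null by (4.1), and every closed neighborhood of $x$ carries it. ∎

We now recall Steenrod's functional cup product [20]. Let $a,b\in H^n(X)$ satisfy $a\smile b=0$. Let $\alpha$ be a $(2n-1)$-sphere on which all of $H^{2n-1}(X)$ vanishes. Choose cocycles representing $a$ and $b$, and cochains $\eta,\xi$ with $\delta\eta=a\smile b$ and $\delta\xi=\alpha^\#a$. Then
$$\langle a,b;\alpha\rangle=(\xi\smile\alpha^\#b-\alpha^\#\eta)[S^{2n-1}]$$
is an integer that does not depend on the choices. It is natural, and it is additive in each of $a$, $b$ and $\alpha$. The cup product of $S^n\times S^n$ gives its value on a Whitehead product:
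$$\langle a,b;[\sigma,\sigma']\rangle=\pm\, a(\sigma)b(\sigma')\pm a(\sigma')b(\sigma).\tag{4.2}$$

**Lemma 4.4.** *Let $U,V$ be open sets covering $X$, and let $\alpha$ be as above. Then $\langle a,b;\alpha\rangle$ is defined for all $a\in A(U)$ and $b\in A(V)$, and this pairing has finite rank.*

*Proof.* Choose compact polyhedra $U'\subset\alpha^{-1}(U)$ and $V'\subset\alpha^{-1}(V)$ whose interiors cover $S^{2n-1}$. Compute with singular simplices lying in $U$ or $V$, and in $U'$ or $V'$. Represent $a$ by a cocycle vanishing on $U$, and $b$ by one vanishing on $V$. Their product is the zero cochain, so we may take $\eta=0$.

If $\alpha^\#a$ is zero in $H^n(S^{2n-1},U')$, we can choose $\xi$ to vanish on $U'$. Then $\xi\smile\alpha^\#b=0$ for every $b$. So the rank of the pairing is at most the rank of $H^n(S^{2n-1},U')$. ∎

The map from a space to its $(2n-1)$-st Postnikov section induces isomorphisms on $H^k$ for $k<2n$ and a monomorphism on $H^{2n}$. An equivalence of the $(2n-1)$-types of $X$ and $Y$ therefore identifies their homotopy and cohomology groups through degree $2n-1$. It preserves evaluation, the relation $a\smile b=0$ for $a,b\in H^n$, and the numbers $\langle a,b;\alpha\rangle$. In particular it gives an isomorphism $\varphi:\Pi(X)\to\Pi(Y)$ that preserves weakly null sequences. The next statement contains Theorem 1.2.

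**Theorem 4.5.** *Given an equivalence of the $(2n-1)$-types of $X,Y\in\mathcal P_n$, there is a homeomorphism $h:w(X)\to w(Y)$ such that $z$ tends to $x\in w(X)$ if and only if $\varphi z$ tends to $h(x)$. If the equivalence is induced by a map $f$, then $h=f|_{w(X)}$.*

*Proof.* Let $z$ and $z'$ both tend to $x$. Suppose there are distinct points $y\in L(\varphi z)$ and $y'\in L(\varphi z')$. Choose closed sets $C\not\ni y$ and $D\not\ni y'$ whose interiors $U,V$ cover $Y$. Then $C$ does not carry $\varphi z$, so infinitely many $\varphi z_i$ are nonzero on $A(U)$. Likewise, infinitely many $\varphi z'_i$ are nonzero on $A(V)$.

Identify $H^n(X)$ with $H^n(Y)$. Both sequences are weakly null. We can therefore choose, in the order $\sigma_1,a_1,\sigma_1',b_1,\sigma_2,\dots$, spheres $\sigma_m,\sigma_m'$ and classes $a_m\in A(U)$, $b_m\in A(V)$ as follows. The spheres are based at $x$, converge to $x$, and represent subsequences of $z$ and $z'$. They satisfy
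$$a_m(\sigma_m)\ne0,\qquad b_m(\sigma'_m)\neq0,\qquad a_m(\sigma'_m)=0,$$
and all $a_k,b_k$ with $k<m$ vanish on $\sigma_m$ and $\sigma'_m$. By (4.2), for $k,l\le m$,
$$\langle a_k,b_l;[\sigma_m,\sigma_m']\rangle\neq0\iff k=l=m.$$

Let $\alpha=\sum_m\epsilon_m[\sigma_m,\sigma_m']$, with $\epsilon_m\in\{0,1\}$ to be chosen. By (4.1), $H^{2n-1}(X)$ vanishes on all sums of these Whitehead products, and $\langle a_k,b_l;\alpha\rangle$ can be computed term by term. Put
$$d_m=\det\big(\langle a_k,b_l;\alpha\rangle\big)_{k,l\le m},\qquad d_0=1 .$$
Then $d_m$ depends only on $\epsilon_1,\dots,\epsilon_m$. Changing $\epsilon_m$ changes $d_m$ by a nonzero multiple of $d_{m-1}$. So we can choose the $\epsilon_m$ successively to make every $d_m$ nonzero. The element of $\pi_{2n-1}(Y)$ corresponding to $\alpha$ then contradicts Lemma 4.4. Thus no such points $y,y'$ exist.

Let $x\in w(X)$, and take a sequence $z$ of nonzero functionals tending to $x$. The set $L(\varphi z)$ is nonempty by Lemma 4.3. The case $z'=z$ above shows that it is a single point $h(x)$. The general case shows that $\varphi z'$ tends to $h(x)$ whenever $z'$ tends to $x$. In particular $h(x)$ is wild. The same construction for $\varphi^{-1}$ gives the inverse of $h$.

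For continuity, suppose that $x_j\to x$ in $w(X)$ and $h(x_j)\to y$. Choose $z_j\ne0$ represented within $1/j$ of $x_j$, with $\varphi z_j$ represented within $1/j$ of $h(x_j)$. Then $z$ tends to $x$ and $\varphi z$ tends to $y$. So $y=h(x)$. By compactness, $h$ is a homeomorphism.

Finally, if $\varphi=f_*$ and $z$ tends to $x$, then $\varphi z$ tends to $f(x)$. ∎

## 5. Weak equivalences are homotopy equivalences

**Lemma 5.1.** *If $X\in\mathcal P_n$, then $X\setminus w(X)$ is an ANR.*

*Proof.* Let $x\notin w(X)$. Choose small boxes $B\subset B'$ around $x$ such that $r(M_B)\subset B'$ and all $n$-spheres in $X\cap B'$ are inessential in $X$. Composing nullhomotopies with $c_{B'}$ shows that $r:M_B\to M_{B'}$ is zero on $\pi_n$. By Corollary 3.5(2) it is zero on all homotopy groups. So every sphere in $X\cap B$ contracts in $r(M_{B'})$. A finite-dimensional metric space that is $LC^k$ for all $k$ is an ANR [13, Ch. V]. ∎

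Let $f:X\to Y$ be as in Theorem 1.1. Put $W=w(Y)$, and let $h:w(X)\to W$ be the homeomorphism obtained by restricting $f$. Consider the following condition.

**$(E_k)$** If $k$-spheres $\theta_i$ in $Y$ converge to $y\in W$, there are $k$-spheres $\theta_i'$ in $X$ converging to $h^{-1}(y)$ with $f\theta_i'\simeq\theta_i$ for large $i$.

For $k<n$ this follows from local $(n-1)$-connectedness. For $k=n$, Theorem 4.5 gives spheres $\theta_i'$ converging to $h^{-1}(y)$ such that $f\theta'_i$ and $\theta_i$ define the same functional. Their difference is represented by a small sphere, which is inessential by Lemma 4.1. So $(E_n)$ holds too.

**Lemma 5.2.** *Suppose that $m\le n+1$ and that $(E_k)$ holds for all $k\le m$. Let $Z\subset Y$ be a closed set containing $W$ with $\dim Z\le m$. Then $h^{-1}$ extends to a map $g:Z\to X$ such that $fg$ is homotopic to the inclusion.*

*Proof.* Cover the ANR $Y\setminus W$ by a family $\mathcal U$ of open sets $U$ with $\operatorname{diam}U\le\operatorname{dist}(U,W)$. Let $Q$ be the nerve of a sufficiently fine, locally finite open cover of $Z\setminus W$, with $\dim Q\le m$. By the realization theorem for ANRs [13, Ch. IV] there are maps
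$$Z\setminus W\xrightarrow{\ \kappa\ }Q\xrightarrow{\ \lambda\ }Y\setminus W$$
such that $\lambda\kappa$ is $\mathcal U$-homotopic to the inclusion. We may assume that $\lambda$ sends each vertex into the corresponding member of the cover, and each simplex into a member of $\mathcal U$.

A compact subset of $Y\setminus W$ then meets $\lambda(e)$ for only finitely many simplices $e$. Hence any sequence of distinct simplices has a subsequence whose images converge to a point of $W$. If $W$ is empty, $Q$ is finite.

We construct, by induction over skeleta, a map $\mu:Q\to X$ and a homotopy $H$ from $f\mu$ to $\lambda$ such that
$$\lambda(e_i)\to y\in W\quad\Longrightarrow\quad \mu(e_i)\to h^{-1}(y)\ \text{ and }\ H(e_i\times I)\to y.\tag{5.1}$$
For a vertex $v$, choose a point $y_v\in W$ nearest to $\lambda(v)$. Put $\mu(v)=h^{-1}(y_v)$ and use a short path from $y_v$ to $\lambda(v)$. If $W$ is empty, make arbitrary choices.

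Suppose $\mu$ and $H$ are defined on the $(k-1)$-skeleton. They extend over each $k$-simplex, because $k\le n+1\le2n-1$. On the $j$-th such simplex $e$, choose an extension for which $\operatorname{diam}\mu(e)+\operatorname{diam}H(e\times I)$ is within $1/j$ of its infimum. To verify (5.1), it suffices to find some extensions with the required limits along a given sequence with $\lambda(e_i)\to y$.

The spheres $\mu|_{\partial e_i}$ are inessential and converge to $x=h^{-1}(y)$. By Lemma 2.5 they bound discs $d_i$ converging to $x$. The maps $fd_i$, $H|_{\partial e_i\times I}$ and $\lambda|_{e_i}$ together form spheres $\theta_i$ converging to $y$.

Take $\theta_i'$ from $(E_k)$, and base it on $\mu(\partial e_i)$ by a short path. By Lemma 2.5 the homotopy $f\theta'_i\simeq\theta_i$ may be taken small. Since $Y$ is $LC^1$, it may then be taken based. Subtract $\theta_i'$ from $d_i$. The new spheres $\theta_i$ are inessential, so they bound discs converging to $y$. These discs give the required extensions.

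Put $g=\mu\kappa$ on $Z\setminus W$ and $g=h^{-1}$ on $W$. By (5.1) and the choice of $\mathcal U$, the map $g$ is continuous. For the same reason the homotopies from $fg$ to $\lambda\kappa$ and on to the inclusion extend by the constant homotopy on $W$. ∎

*Proof of Theorem 1.1.* We first find a right homotopy inverse of $f$. If $\dim Y\le n$, apply Lemma 5.2 with $Z=Y$. Otherwise $Y\subset\mathbb R^{n+1}$, and it suffices to prove $(E_{n+1})$.

Triangulate the interior of $Y$ by a null sequence of simplices, and remove the open $(n+1)$-simplices from $Y$. The remaining compactum $Y_0$ contains $W$. It has empty interior, so $\dim Y_0\le n$. Lemma 5.2 gives $g:Y_0\to X$.

For each removed simplex $e$, the sphere $g|_{\partial e}$ is inessential, because $f$ is injective on $\pi_n$. By Lemma 2.5, $g$ extends continuously over $Y$. Every $n$-sphere $\sigma$ in $Y$ can be pushed off all the removed simplices at once, since they form a null sequence. Hence $fg\sigma\simeq\sigma$.

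Let $y\in W$, and work in the model of $Y$. Since $fg(y)=y$, there are boxes $B\subset B'\subset O$ around $y$ such that $r$ and $fgr$ both map $M_B$ into $M_{B'}$. Composing homotopies with $c_{B'}$ shows that these two maps agree on $\pi_n$. By Corollary 3.5(2) they agree on $\pi_{n+1}$. Thus $fg\theta\simeq\theta$ for every $(n+1)$-sphere $\theta$ in $Y\cap B$. This proves $(E_{n+1})$, with $\theta_i'=g\theta_i$.

In both cases $f$ has a right homotopy inverse $f'$. The map $f'$ also satisfies the hypothesis of the theorem, so it has a right homotopy inverse as well. Therefore $f'$ is a homotopy equivalence, and so is $f$. ∎

**Example 5.3.** Let $E$ be the shrinking wedge of $n$-spheres, which is $(n-1)$-connected and lies in $\mathcal P_n$ [10]. Let $E'$ and $E''$ be the unions of its odd and its even spheres. Let $X$ consist of disjoint copies of $E'$ and $E''$ with their base points joined by an arc, and let $f:X\to E$ collapse the arc.

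For $k\le2n-2$ the composite $X\to E\to E'\times E''$ is an isomorphism on $\pi_k$. The second map is injective in this range. Indeed, by Corollary 3.5(1) an essential sphere in $E$ has an essential projection to a finite subwedge, and for finite wedges the statement is classical. So $f$ is an isomorphism on $\pi_k$ for $k\le2n-2$. It is not a homotopy equivalence, since $X$ has two wild points and $E$ has one.

## 6. The wild set determines weak homotopy type

In this section $X,Y\in\mathcal P_n$ are $(n-1)$-connected. Each is a retract of some $M_B$, and $\Pi=\pi_n$ by Lemma 4.1. The letter $V$ denotes a finite wedge of $n$-spheres.

A null sequence of $k$-spheres $\gamma_j$ in $X$ has a *sum*: a class $\beta\in\pi_k(X)$ such that $p_*\beta=\sum p_*\gamma_j$ for every $p:X\to V$. To construct it, view each $\gamma_j$ as an $S^{k-1}$-family of loops. Insert these families into a path $\omega$ that fills $X$, and then return along $\omega$. The formula holds because almost all $p\gamma_j$ contract by a null sequence of homotopies.

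**Definition 6.1.** An isomorphism $\varphi:\pi_n(X)\to\pi_n(Y)$ is *local* if there is a homeomorphism $h:w(X)\to w(Y)$ such that $z$ tends to $x\in w(X)$ exactly when $\varphi z$ tends to $h(x)$.

A graded homomorphism $\psi:\pi_*(X)\to\pi_*(Y)$ *preserves operations* if the following holds. Whenever $f$ and $g$ map a finite wedge of simply connected spheres to $X$ and $Y$, and $g_*=\psi f_*$ on the inclusions of the spheres, then $g_*=\psi f_*$ on all homotopy groups of the wedge.

**Proposition 6.2.** *A local isomorphism $\varphi$ extends to an isomorphism $\psi:\pi_*(X)\to\pi_*(Y)$ that preserves operations.*

*Proof.* Call maps $p:X\to V$ and $q:Y\to V$ *partners* if $p_*=q_*\varphi$ on $\pi_n$.

We first show that every $q$ has a partner. By (4.1) and compactness, $q_*\varphi$ kills all sufficiently small spheres. For a fine grid, $r\tau|_X$ is close to the identity. Given an $n$-sphere $\sigma$, local $(n-1)$-connectedness provides a small homotopy from $\sigma$ to $r\tau\sigma$ over the $(n-1)$-skeleton of a fine triangulation of $S^n$. So $\sigma-r\tau\sigma$ is a finite sum of small spheres. Choose $p':T(B)\to V$ inducing $q_*\varphi r_*$. Then $p'\tau|_X$ is a partner of $q$. By symmetry, every $p$ has a partner.

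Say that $\alpha\in\pi_k(X)$ and $\beta\in\pi_k(Y)$ *match* if $p_*\alpha=q_*\beta$ for all partners $p,q$. Matching is compatible with sums, differences and operations. By Corollary 3.5(1), if one of two matching classes is zero, so is the other. By symmetry it remains to show that every $\alpha$ has a match. We prove this by induction on $k$, together with the following local statement.

*For $x\in w(X)$ and a neighborhood $U$ of $h(x)$, all $k$-spheres close enough to $x$ have matches represented in $U$.*

For $k\le n$ both statements follow from the hypothesis. Let $k>n$, and let $\alpha$ lie in $X\cap B$. Take $B_\nu$ and $\gamma_\nu$ from Corollary 3.5(3). The sets $X_\nu=r(M_{B_\nu})$ form a null sequence, by König's lemma and the continuity of $r$ at the limit points of the branches. Hence
$$p_*\alpha=\sum_\nu p_*r_*\gamma_\nu\qquad\text{for every }p:X\to V.$$
Each $r_*\gamma_\nu$ is an operation applied to spheres in $X_\nu$ of dimension less than $k$. By induction it has a match $\gamma'_\nu$.

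The $\gamma'_\nu$ can be represented by a null sequence. To see this, it suffices to consider subsequences along which $X_\nu$ converges to a point $x$. If $x$ is not wild, then $r_*\gamma_\nu$ and $\gamma'_\nu$ are eventually zero, by Lemma 5.1. If $x$ is wild, the local statement in lower degrees gives representatives converging to $h(x)$. A sum $\beta$ of the $\gamma'_\nu$ now matches $\alpha$.

Finally let $x\in w(X)$, and let $B'$ be a small box around $h(x)$. If $B$ is a small enough box around $x$, then by induction every $\gamma'_\nu$ has a representative in $Y\cap B'$. So $r_{B'}$ fixes all the classes $\gamma'_\nu$, and $r_{B'*}\beta$ also matches $\alpha$. This proves the local statement. ∎

**Lemma 6.3.** *The homology of $X$ is torsion-free, and every class of positive degree is spherical.*

*Proof.* By Proposition 3.4, every map $u$ from a finite complex to $\Omega X$ satisfies $u\simeq s\circ\Omega p\circ u$ for some $p:X\to V$. Now $H_*(\Omega V)$ is a tensor algebra on a free abelian group, and $\Sigma\Omega V$ is a wedge of spheres. This has three consequences:

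- $\Lambda=H_*(\Omega X)$ is torsion-free;
- every class in $\widetilde H_*(\Sigma\Omega X)$ is spherical;
- for a field $\mathbb F$, each finite-dimensional subspace of $\Lambda\otimes\mathbb F$ injects into some $H_*(\Omega V;\mathbb F)$.

The connected graded Hopf algebra $\Lambda\otimes\mathbb F$ is the directed union of its finitely generated Hopf subalgebras $\Lambda_0$. Given $\Lambda_0$ and $t$, choose $p$ so that $\Lambda_0\to H_*(\Omega V;\mathbb F)$ is injective through degree $t$. Let $\Lambda_1$ be the image.

A connected graded Hopf algebra is a free module over any Hopf subalgebra [16, Theorem 4.4]. So the free resolution of $\mathbb F$ of length one over the tensor algebra is also a free resolution over $\Lambda_1$. Hence $\operatorname{Tor}^{\Lambda_0}_{j,t}(\mathbb F,\mathbb F)=0$ for $j\ge2$. Passing to the union gives the same vanishing for $\Lambda\otimes\mathbb F$.

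Apply the universal coefficient theorem to the bar complex of $\Lambda$, with $\mathbb F$ ranging over the prime fields. It shows that $\operatorname{Tor}^\Lambda_j(\mathbb Z,\mathbb Z)$ is torsion-free for $j=1$ and zero for $j\ge2$. The bar spectral sequence [18] therefore gives $\widetilde H_*(X)\cong\operatorname{Tor}_1^\Lambda(\mathbb Z,\mathbb Z)$. It also shows that this group is the image of the homology of the first filtration, $\Sigma\Omega X$. ∎

**Proposition 6.4.** *If there is a local isomorphism $\pi_n(X)\to\pi_n(Y)$, then $X$ and $Y$ are weakly homotopy equivalent.*

*Proof.* Take $\psi$ from Proposition 6.2. We construct simply connected CW complexes $\ast=Z_1\subset Z_2\subset\cdots$ with compatible maps $f:Z_k\to X$ and $g:Z_k\to Y$ such that:

1. $f$ is an isomorphism on $H_j$ for $j\le k$, and $H_j(Z_k)=0$ for $j>k$;
2. every map of a finite complex into $Z_k$ factors, up to homotopy, through a finite wedge of spheres of dimensions between $2$ and $k$;
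3. $g_*=\psi f_*$ on all homotopy groups of $Z_k$.

Suppose $Z_k$ is given. Choose a free presentation $0\to R\to F\to H_{k+1}(X)\to0$. Wedge on one $(k+1)$-sphere for each basis element of $F$. Extend $f$ to realize the presentation, using Lemma 6.3, and extend $g$ using $\psi$.

Regard a basis element $\rho$ of $R$ as a homotopy class in the new spheres. Then $f_*\rho$ has zero Hurewicz image. By (1) and the relative Hurewicz theorem, $f_*\rho=f_*\gamma_\rho$ for some $\gamma_\rho\in\pi_{k+1}(Z_k)$. Attach a $(k+2)$-cell along each $\rho-\gamma_\rho$ to obtain $Z_{k+1}$. The map $f$ extends, and by (3) so does $g$. Condition (1) holds for $Z_{k+1}$.

A compact subset of $Z_{k+1}$ lies in the union of $Z_k$ with finitely many new spheres and cells, corresponding to finitely generated groups $R_0\subset F_0$. Since $F/R$ and $R/R_0$ are torsion-free, $R_0$ has a complement $F_1$ in $F_0$. The wedge of $Z_k$ with spheres representing a basis of $F_1$ maps to this union by a homology isomorphism, hence by a homotopy equivalence. This proves (2).

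Condition (3) holds through degree $k+1$ by construction. It holds in all degrees by (2), since $\psi$ preserves operations.

On $Z=\bigcup Z_k$ the map $f$ is a weak equivalence by (1), and then so is $g$ by (3). ∎

For $X\subset\mathbb R^{n+1}$, call the bounded components of the complement *holes*. The *support* of a class in $\pi_n(X)$ is the union of the holes about which its winding number is nonzero.

**Lemma 6.5.** *Let $X\subset\mathbb R^{n+1}$ have holes $D_1,D_2,\dots$. The holes are finite in number or form a null sequence, and winding numbers give an isomorphism $\pi_n(X)\to\prod_j\mathbb Z$. A sequence in $\pi_n(X)$ tends to $x$ if and only if its supports converge to $x$. In particular, $w(X)$ is the set of cluster points of the sequence of holes.*

*Proof.* Use the model with $N=n+1$. Then $\tau:M_B\to T(B)$ is radial projection from finitely many points of $\Delta$. Winding numbers about these points detect $\pi_n(T(B))$ and are unchanged by $\tau$. By Corollary 3.5(1), winding numbers about $\Delta$ detect $\pi_n(M_B)$. This gives injectivity.

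Let $D$ be a hole, let $v\in D$, and let $G$ be a box with $v$ in its interior. Let $D'$ be the union of the top cells of a very fine grid on $G$ that lie in $D$. The cycle $\partial D'$ lies in $M$, and each of its points is in $\partial G$ or very close to $X$.

Given $\delta>0$, all but finitely many holes lie within $\delta$ of $X$. For such a hole take $G$ of size about $\varepsilon$ and roughly centered at $v$, where $\delta$ is so small that $r$ moves points within $\delta$ of $X$ by much less than $\varepsilon$. The straight-line homotopy from $\partial D'$ to $r(\partial D')$ misses $v$. So $r(\partial D')$ winds once about $v$, and hence about all of $D$. Thus $D$ lies in the convex hull of this small cycle. This shows that the holes form a null sequence.

Next take $D=D_j$ and $G\supset \overline{D_j}$. Then $r(\partial D')$ is a cycle in $X$ arbitrarily close to $\overline{D_j}$. It has winding number $1$ about $D_j$ and $0$ about $D_1,\dots,D_{j-1}$. A cycle in $X\cap B$ is homologous in $X$ to a sphere in $r(M_B)$, by the Hurewicz theorem for $M_B$. So these cycles are homologous to a null sequence of spheres. Sums of multiples of these spheres realize every element of $\prod_j\mathbb Z$.

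The support of a sphere lies in its convex hull. Conversely, suppose the support of $\sigma$ lies in the interior of a box $G$. Then $\sigma$ and $c_G\sigma$ have the same winding numbers about $\Delta$, so $\sigma\simeq r_G\sigma$. These two facts give the statement about sequences, and the description of $w(X)$ follows. ∎

*Proof of Theorem 1.3.* Part (1) follows from Theorem 4.5 and Proposition 6.4. In part (2), necessity is Theorem 1.2.

For sufficiency, let $h:w(X)\to w(Y)$ be a homeomorphism. Both spaces have infinitely many holes. Choose $x_j\in w(X)$ nearest to the $j$-th hole of $X$, and $y_j\in w(Y)$ nearest to the $j$-th hole of $Y$. Every point of $w(Y)$ is a cluster point of both $(h(x_j))$ and $(y_j)$. A back-and-forth choice therefore gives a permutation $\pi$ of $\mathbb N$ with
$$\operatorname{dist}(h(x_j),y_{\pi(j)})\to0 .$$
By Lemma 6.5, the corresponding permutation of coordinates is a local isomorphism $\pi_n(X)\to\pi_n(Y)$. Apply Proposition 6.4. ∎

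*Proof of Corollary 1.4.* Take a box $B\subset\mathbb R^{n+1}$ containing the ball of radius $2$. Obtain $X$ from $B$ by removing a null sequence of open round balls. Choose them with rational centers and disjoint closures in $\{1<|x|<2\}$, clustering exactly on the unit sphere. Obtain $Y$ from $X$ by also removing $\{|x|<1/2\}$.

Each space is a retract of $B$ minus the centers of its holes. So both are $(n-1)$-connected and $LC^{n-1}$, by Lemma 2.4(1). Both have the unit sphere as wild set, so they are weakly homotopy equivalent by Theorem 1.3.

By Theorem 4.5, a homotopy equivalence $X\to Y$ would restrict to a homeomorphism of the unit sphere. This is impossible, because that sphere is inessential in $X$ and essential in $Y$. ∎
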